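\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=purple,urlcolor=cyan}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Bousquet-M\'elou--Schaeffer numbers from a single residue]{Quasi-polynomiality of Bousquet-M\'elou--Schaeffer numbers from a single residue}
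\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bychkov, Dunin-Barkowski, and Shadrin that the Bousquet-M\'elou--Schaeffer numbers are quasi-polynomial. It rests on one residue formula, which is the Murnaghan--Nakayama rule written for both signs of the ribbon length. The argument uses neither the semi-infinite wedge space nor topological recursion, and it treats all stable pairs $(g,n)$ at once. It also yields a smaller denominator than the one in the original statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bousquet-M\'elou--Schaeffer numbers}
Let $m$ be a positive integer. We write $\ell(\tau)$ for the number of cycles of a permutation $\tau$, and $\Aut(\mu)$ for the group permuting the equal parts of a partition $\mu$.

\begin{definition}\label{def:BMS}
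Let $g\geq 0$, and let $\mu=(\mu_1,\dots,\mu_n)$ be a partition of $d$, with the parts listed in any order. The connected \emph{Bousquet-M\'elou--Schaeffer (BMS) number} $b^\circ_{g,\mu}$ is $|\Aut(\mu)|/d!$ times the number of tuples $(\tau_1,\dots,\tau_m)\in\mathfrak S_d^m$ that generate a transitive subgroup, have a product of cycle type $\mu$, and satisfy
\begin{equation}
\sum_{i=1}^m\big(d-\ell(\tau_i)\big)=2g-2+n+d .
\end{equation}
\end{definition}

These numbers count constellations of genus $g$. For $g=0$ they were computed in~\cite{BS}.

\subsection{Quasi-polynomiality}
The main result of Bychkov, Dunin-Barkowski, and Shadrin in~\cite{BDS} says that for $2g-2+n>0$ there is a polynomial $\mathrm{Poly}_{g,n}$ such that
\begin{equation}\label{eq:BDS}
b^\circ_{g,\mu}=\prod_{i=1}^n\frac{(m\mu_i-m)!}{\mu_i!\,(m\mu_i-\mu_i-1)!}\cdot
\frac{\mathrm{Poly}_{g,n}(\mu_1,\dots,\mu_n)}
{\displaystyle\prod_{i=1}^n\ \prod_{\substack{m\leq j\leq 4g-5+2n\\ m\nmid j}}\Big(\mu_i-\frac jm\Big)} .
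\end{equation}
\emph{Our purpose is to give a short, self-contained proof of~\eqref{eq:BDS}.} We obtain it as Corollary~\ref{cor:BDS} of Theorem~\ref{thm:main}, in which the bound $4g-5+2n$ is lowered to $2g-1$.

For $m=1$ a transitive tuple consists of one long cycle, which forces $(g,n)=(0,1)$. So~\eqref{eq:BDS} holds with $\mathrm{Poly}_{g,n}=0$, and from now on we assume $m\geq 2$.

\subsection{Earlier work}
The proof in~\cite{BDS} works with $\mathcal A$-operators on the semi-infinite wedge space. It computes their matrix elements, matches their residues with a second family of operators, and cancels poles by inclusion-exclusion. The cases $n=2$ and $n=1$ are handled separately, the latter by a long computation.

A later and much more general approach is due to Bychkov, Dunin-Barkowski, Kazarian, and Shadrin. In~\cite{BDKS1} they express the $n$-point functions of weighted Hurwitz numbers as sums over graphs, with exceptional formulas for $n\leq 2$. In~\cite{BDKS2} they show that the unwanted poles of these sums cancel and deduce topological recursion. Other proofs of topological recursion, for spectral curves with simple critical points, are in~\cite{ACEH,BCCG}. For the BMS numbers the spectral curve is given by
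\begin{equation}\label{eq:x}
x(z)\coloneqq\frac{(1+z)^m}{z},
\end{equation}
and the denominator in~\eqref{eq:BDS} reflects the poles at the critical point $z=-1$, which is not simple for $m>2$.

\subsection{The present proof}
We fix $\mu_2,\dots,\mu_n$ and construct a function $f(k,z)$, polynomial in $k$, $z^{-1}$, and $(1+z)^{-1}$, such that
\begin{equation}\label{eq:key}
\Res_{z=0}\,x(z)^k f(k,z)\,dz=
\begin{cases}
k^2\,b^\circ_{g,(k,\mu_2,\dots,\mu_n)}, & k=1,2,\dots,\\
0, & k=-1,-2,\dots .
\end{cases}
\end{equation}
The first line shows that $b^\circ_{g,(k,\mu_2,\dots,\mu_n)}/\binom{mk}{k}$ is rational in $k$. The second shows that this rational function has no poles at the negative integers. The remaining poles are those allowed in~\eqref{eq:BDS}.

Both lines come from Proposition~\ref{prop:residue}. It expresses adding or removing a ribbon through a change of the content weight in the generating function. The genus expansion for an arbitrary weight then gives all the bounds we need on $f$. Since we work with the logarithm of the generating function, no disconnected correlators appear. The only inputs are the Riemann--Hurwitz formula and the classical facts on characters listed in Section~\ref{sec:facts}.

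\begin{remark}
Several ingredients are borrowed. The plan of freezing all parts but one, removing the poles at the negative integers, and concluding by symmetry is that of~\cite{KLS,BDS}; its origins are in~\cite{OP,DKOSS}. Summing over ribbons by residues goes back to Frobenius, see~\cite[I.7, Example~7]{Mac}, and Rattan and \'Sniady~\cite{RS} extended his formula to several cycles. An expansion of the form~\eqref{eq:logPhi} is used in~\cite{BDKS1,BDKS2}, and related residue formulas for Hurwitz numbers arise from the $x$--$y$ swap~\cite{Hock}. The contribution of this paper is to use Frobenius' formula as a change of weight, for both signs of $k$, in place of the operator computations.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:gen} recalls the generating function and its genus expansion. In Section~\ref{sec:res} we prove the residue formula and expand its integrand. Section~\ref{sec:elem} evaluates two elementary residues. The main theorem is proved in Section~\ref{sec:main}.

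\section{The generating function}\label{sec:gen}

This section contains only standard material.

\subsection{Characters of the symmetric group}\label{sec:facts}
We regard the Schur functions $s_\lambda$ as polynomials in the power sums $p_1,p_2,\dots$. We put $p_\nu=\prod_i p_{\nu_i}$, and $p_\sigma=p_\nu$ for a permutation $\sigma$ of cycle type $\nu$. The notation $\prod_{c\in\lambda}$ means that $c$ runs over the contents $j-i$ of the boxes $(i,j)$ of $\lambda$, with multiplicities. We use three facts, see~\cite[I.3, I.5, I.7]{Mac} and~\cite{Juc}.

\begin{enumerate}[(F1)]
\item If a central element $\sum_\sigma a_\sigma\sigma$ of $\mathbb C[\mathfrak S_d]$ acts in the irreducible representation $\lambda$ by the scalar $\omega_\lambda$, then $\sum_\sigma a_\sigma p_\sigma=\sum_{\lambda\vdash d}\omega_\lambda\dim\lambda\; s_\lambda$. For the element $\sum_\tau t^{d-\ell(\tau)}\tau$ this scalar is $\prod_{c\in\lambda}(1+tc)$.

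\item Let $\lambda$ have at most $N$ parts, and put $l_i=\lambda_i-i$ for $1\leq i\leq N$. Then
\[
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i(l_i+N)!}.
\]

\item (Murnaghan--Nakayama rule.) Let $J_k=k\,\partial/\partial p_k$ for $k>0$ and $J_k=p_{-k}$ for $k<0$. If $\lambda$ has at most $N-|k|$ parts, then the coefficient of $s_\lambda$ in $J_k\sum_\kappa W_\kappa s_\kappa$ is $\sum_{i=1}^N\varepsilon_iW_{\lambda^{(i)}}$. Here $\lambda^{(i)}$ is obtained by replacing $l_i$ with $l_i+k$ and sorting, and $\varepsilon_i$ is the sign of the sorting permutation. The $i$-th term is absent if $l_i+k$ equals some $l_j$ or is less than $-N$. For $k>0$ the diagram gains a ribbon with contents $l_i+1,\dots,l_i+k$. For $k<0$ it loses one with contents $l_i+k+1,\dots,l_i$.
\end{enumerate}

\subsection{Genus expansion for an arbitrary weight}
For a power series $G(w)=\sum_{j\geq0}G_jw^j$ put
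\begin{equation}\label{eq:Z}
Z_G\coloneqq\sum_\lambda W_\lambda\,s_\lambda(p/\hbar),\qquad
W_\lambda\coloneqq\frac{\dim\lambda}{\hbar^{|\lambda|}\,|\lambda|!}\prod_{c\in\lambda}G(\hbar c),
\end{equation}
where $p/\hbar=(p_1/\hbar,p_2/\hbar,\dots)$. The next lemma is well known~\cite{GJ,GH}.

\begin{lemma}\label{lem:genus}
There are polynomials $F_{h,\nu}\in\Q[G_0,G_1,\dots]$ such that
\begin{equation}\label{eq:genus}
\log Z_G=\sum_{h\geq0}\ \sum_{\nu\neq\emptyset}\hbar^{2h-2}F_{h,\nu}(G)\,p_\nu .
\end{equation}
For $G=(1+w)^m$ we have $F_{h,\nu}(G)=b^\circ_{h,\nu}/|\Aut(\nu)|$.
\end{lemma}

\begin{proof}
The coefficient of each monomial in $\hbar$ and $p$ in $\log Z_G$ is a polynomial in finitely many $G_j$. So it suffices to show that only the powers $\hbar^{2h-2}$, $h\geq 0$, occur when $G=G_0\prod_{i=1}^M(1+u_iw)$ with complex $G_0$ and $u_i$. By (F1), in this case
\[
Z_G=\sum_{d\geq0}\frac{G_0^d}{d!}\sum_{\tau_1,\dots,\tau_M\in\mathfrak S_d}
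\hbar^{-d-\ell(\sigma)}\,p_\sigma\prod_{i=1}^M(u_i\hbar)^{d-\ell(\tau_i)},\qquad \sigma=\tau_1\cdots\tau_M .
\]
Taking the logarithm selects the transitive tuples. For such a tuple the Riemann--Hurwitz formula says that the exponent of $\hbar$ is $2h-2$, where $h\geq0$ is the genus of the associated covering. For $M=m$ and $G_0=u_i=1$ we recover Definition~\ref{def:BMS}.
\end{proof}

As~\eqref{eq:genus} is an identity with indeterminate $G_j$, it stays valid when the $G_j$ are replaced by power series in $\hbar$.

\section{The residue formula}\label{sec:res}

From here on $G(w)=(1+w)^m$, so that $x(z)=G(z)/z$, and $k$ is a nonzero integer.

\begin{notation}
For $k<0$ the product $\prod_{j=1}^ka_j$ means $\prod_{j=k+1}^0a_j^{-1}$. We put
\begin{equation}
\Phi_k(z)\coloneqq\prod_{j=1}^k x\Big(z+\hbar\big(j-\tfrac{k+1}2\big)\Big),\qquad
\rho(w)\coloneqq1+\frac{k\hbar^2}{(z-w)^2-\hbar^2(k+1)^2/4}.
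\end{equation}
Both are expanded in powers of $\hbar$ and $w$ with $z$ fixed, and residues in $z$ are taken after this expansion. Note that $\Phi_{-k}=1/\Phi_k$.
\end{notation}

\subsection{Ribbons as a change of weight}

\begin{proposition}\label{prop:residue}
We have:
\begin{equation}\label{eq:residue}
\Res_{z=0}\ \Phi_k(z)\,\frac{Z_{G\rho}}{Z_G}\,dz=
\begin{cases}
\hbar^2k^2\,\dfrac{\partial\log Z_G}{\partial p_k}, & k>0,\\[2mm]
k\,p_{-k}, & k<0.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Multiplied by $Z_G$, the right hand side is $k\hbar J_kZ_G$, where $J_k$ is taken in the variables $p/\hbar$. We compare the coefficients of $s_\lambda(p/\hbar)$. In the notation of (F3), we must show that
\begin{equation}\label{eq:goal}
k\hbar\sum_{i=1}^N\frac{\varepsilon_iW_{\lambda^{(i)}}}{W_\lambda}=\Res_{z=0}\ \Phi_k(z)\prod_{c\in\lambda}\rho(\hbar c)\,dz .
\end{equation}

Let $\hbar$ be a small nonzero number, put $z=\hbar\big(y+\frac{k+1}2\big)$, and consider
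\[
\phi(y)\coloneqq\prod_{j=1}^k\frac{G(\hbar(y+j))}{\hbar(y+N+j)}\ \prod_{j=1}^N\frac{y+k-l_j}{y-l_j}.
\]
By (F2) and (F3),
\[
k\,\frac{\varepsilon_iW_{\lambda^{(i)}}}{W_\lambda}
=k\prod_{j=1}^k\frac{G(\hbar(l_i+j))}{\hbar(l_i+N+j)}\ \prod_{j\neq i}\frac{l_i+k-l_j}{l_i-l_j}
=\Res_{y=l_i}\phi(y)\,dy .
\]
This includes the absent terms: if $l_i+k=l_j$ the second product vanishes, and if $l_i+k<-N$ the first one does.

The function $\phi$ has no other poles in the disk $|z|\leq\frac12$. Indeed, for $k>0$ the factor $y+N+j$ cancels against $y+k-l_{N-k+j}$, because $\lambda_{N-k+j}=0$. For $k<0$ the other poles come from the zero of $G$ and lie near $z=-1$. Hence the left hand side of~\eqref{eq:goal} equals $\frac1{2\pi\mathsf i}\oint_{|z|=1/2}\phi\,dz$.

It remains to rewrite $\phi$. We have two telescoping identities, the first obtained row by row:
\[
\prod_{j=1}^N(y-l_j)=\prod_{j=1}^N(y+j)\prod_{c\in\lambda}\frac{y-c}{y-c+1},
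\qquad
\prod_{j=1}^N\frac{y+k+j}{y+j}=\prod_{j=1}^k\frac{y+N+j}{y+j}.
\]
Using the first at $y$ and at $y+k$, and then the second, we get
\[
\phi(y)=\prod_{j=1}^kx\big(\hbar(y+j)\big)\prod_{c\in\lambda}\frac{(y-c+k)(y-c+1)}{(y-c+k+1)(y-c)}
=\Phi_k(z)\prod_{c\in\lambda}\rho(\hbar c).
\]
On the circle $|z|=\frac12$ the last expression is holomorphic in $\hbar$ near $\hbar=0$. Its Taylor coefficients have poles only at $z=0$ and $z=-1$. Integrating term by term gives~\eqref{eq:goal}.
\end{proof}

\subsection{Expansion of the integrand}

\begin{lemma}\label{lem:S}
For all nonzero integers $k$ we have
\begin{equation}\label{eq:S}
\Phi_k(z)\,\frac{Z_{G\rho}}{Z_G}=x(z)^k\,e^{kS},\qquad
S=\sum_{\substack{a\geq0,\ \nu\\ (a,\nu)\neq(0,\emptyset)}}\hbar^{2a}\,p_\nu\,S_{a,\nu}(k,z).
\end{equation}
Here $S_{a,\nu}$ is a finite linear combination of $z^{-j}$, $j\geq2$, and $(1+z)^{-j}$, $2\leq j\leq 2a$, whose coefficients are polynomials in $k$ of degree at most $2a$.
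\end{lemma}

\begin{proof}
For $k>0$ we have $\sum_{j=1}^ke^{t(j-(k+1)/2)}=\sinh(kt/2)/\sinh(t/2)$. So Taylor's formula for $\log x$ gives
\begin{equation}\label{eq:logPhi}
\log\frac{\Phi_k(z)}{x(z)^k}=\sum_{a\geq1}\hbar^{2a}\,(2a-1)!\left(\frac1{z^{2a}}-\frac m{(1+z)^{2a}}\right)[t^{2a}]\,\frac{\sinh(kt/2)}{\sinh(t/2)} .
\end{equation}
The last factor is an odd polynomial in $k$ of degree $2a+1$. Since $\Phi_{-k}=1/\Phi_k$, the formula holds for $k<0$ too. This gives the terms of $kS$ with $\nu=\emptyset$.

Now let $\mathcal I$ be the space of series $\sum_{r\geq1}\hbar^{2r}e_r$ with $e_r\in kz^{-2}\,\Q[k,z^{-1}]$ and $\deg_ke_r\leq2r-1$. It is closed under multiplication. Since
\[
\rho(w)-1=\sum_{r\geq1}\hbar^{2r}\,k\Big(\frac{k+1}2\Big)^{2r-2}(z-w)^{-2r},
\]
the coefficient of every power of $w$ in $G\rho-G$ lies in $\mathcal I$. As $F_{h,\nu}$ is a polynomial, $F_{h,\nu}(G\rho)-F_{h,\nu}(G)$ lies in $\mathcal I$ as well. By Lemma~\ref{lem:genus}, the term $\hbar^{2r}e_r$ of this difference contributes to the coefficient of $\hbar^{2a}p_\nu$ in $\log(Z_{G\rho}/Z_G)$, where $a=h-1+r\geq0$. Its degree in $k$ is at most $2r-1\leq2a+1$. This gives the terms of $kS$ with $\nu\neq\emptyset$.
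\end{proof}

\section{Residues on the spectral curve}\label{sec:elem}

Write $(u)_q=u(u-1)\cdots(u-q+1)$. For $q\geq0$ we define two rational functions of $k$:
\begin{equation}
A_q(k)\coloneqq\frac{(mk-k)_q}{(k+q)_q},\qquad B_q(k)\coloneqq\frac{(mk-k)_q}{m\,(mk-1)_q}.
\end{equation}

\begin{lemma}\label{lem:AB}
These functions have the following properties.
\begin{enumerate}[\upshape(i)]
\item For every integer $k\geq1$,
\[
\Res_{z=0}\frac{x^k\,dz}{z^{q+1}}=\binom{mk}kA_q(k),\qquad\text{and}\qquad
\Res_{z=0}\frac{x^k\,dz}{(1+z)^{q+1}}=\binom{mk}kB_q(k)\quad\text{if } q<mk .
\]
\item Both are bounded at infinity, and both vanish at $k=0$ if $q\geq1$. Their poles are simple. Those of $A_q$ are among $-1,\dots,-q$, and those of $B_q$ are among the points $j/m$ with $1\leq j\leq q$ and $m\nmid j$.
\item For every integer $r\geq1$ there is a constant $C_r$, independent of $q$, such that
\[
\Res_{k=-r}A_q(k)\,dk=C_r\Res_{z=0}\frac{x^{-r}\,dz}{z^{q+1}} .
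\]
\end{enumerate}
\end{lemma}

\begin{proof}
The residues in (i) are $\binom{mk}{k+q}$ and $\binom{mk-q-1}{k-1}$, which gives the formulas. In (ii) only the condition $m\nmid j$ needs a comment. If $j=ma\leq q$, then $(m-1)a\leq q-1$, so the numerator of $B_q$ contains the factor $(m-1)(k-a)$, which cancels the pole. In (iii) both sides vanish for $q<r$. For $q\geq r$ the left hand side is
\[
\frac{(r-mr)_q}{(-1)^{r-1}(r-1)!\,(q-r)!}=\frac{(-1)^{r-1}(r-mr)_r}{(r-1)!}\binom{-mr}{q-r},
\]
and the last binomial coefficient is the residue on the right.
\end{proof}

\section{Quasi-polynomiality of the BMS numbers}\label{sec:main}

We can now prove the main result. Put
\begin{equation}
Q_g(k)\coloneqq\prod_{\substack{1\leq j\leq2g-1\\ m\nmid j}}(mk-j).
\end{equation}

\begin{theorem}\label{thm:main}
Let $2g-2+n>0$. There is a polynomial $P_{g,n}$, of degree at most $D\coloneqq3g-3+n+\deg Q_g$ in each variable, such that for all $\mu_1,\dots,\mu_n\geq1$
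\begin{equation}\label{eq:main}
b^\circ_{g,\mu}=P_{g,n}(\mu_1,\dots,\mu_n)\prod_{i=1}^n\frac1{Q_g(\mu_i)}\binom{m\mu_i}{\mu_i}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\mu_2,\dots,\mu_n$ and define
\[
\mathcal C\coloneqq[\hbar^{2g}]\,\frac{\partial^{\,n-1}}{\partial p_{\mu_2}\cdots\partial p_{\mu_n}}\bigg|_{p=0},
\qquad f(k,z)\coloneqq\mathcal C\big(e^{kS}\big).
\]
Apply $\mathcal C$ to~\eqref{eq:residue}. Since $(g,n)\neq(0,2)$, we have $\mathcal C(p_r)=0$ for all $r$. So Lemmas~\ref{lem:genus} and~\ref{lem:S} give exactly equation~\eqref{eq:key}.

\smallskip\noindent\emph{Step 1: partial fractions.}
Since $(g,n)\neq(0,1)$, we have $\mathcal C(1)=0$. Every monomial of $S$ contains $\hbar^2$ or some $p_r$, so
\[
f=\sum_{j=1}^{g+n-1}\frac{k^j}{j!}\,\mathcal C(S^j).
\]
By Lemma~\ref{lem:S}, each $\mathcal C(S^j)$ has degree at most $2g$ in $k$, vanishes at $z=\infty$, and has poles only at $z=0$ and $z=-1$, the latter of order at most $2g$. Thus $f$ is a finite sum
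\begin{equation}\label{eq:pf}
f(k,z)=\sum_{q\geq0}\frac{\alpha_q(k)}{z^{q+1}}+\sum_{q=0}^{2g-1}\frac{\beta_q(k)}{(1+z)^{q+1}},
\end{equation}
where $\alpha_q$ and $\beta_q$ are polynomials of degree at most $3g-1+n$, all divisible by $k$. Moreover, $\alpha_0$ and $\beta_0$ are divisible by $k^2$, because the partial fractions of $\mathcal C(S)$ contain no first powers. We define the rational function
\[
R(k)\coloneqq\sum_{q\geq0}\alpha_q(k)A_q(k)+\sum_{q=0}^{2g-1}\beta_q(k)B_q(k).
\]

\smallskip\noindent\emph{Step 2: positive integers.}
Let $k\geq1$ be an integer. The coefficients of $\Phi_k$ and of $Z_{G\rho}$ are Laurent polynomials in $z$, so by~\eqref{eq:S} the function $x^kf$ is regular at $z=-1$. Hence $\beta_q(k)=0$ for $q\geq mk$. As $B_q$ is regular at the integers, these $q$ contribute neither to~\eqref{eq:pf} nor to $R(k)$. Lemma~\ref{lem:AB}(i) applies to all other terms, and the first line of~\eqref{eq:key} becomes
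\begin{equation}\label{eq:bR}
b^\circ_{g,(k,\mu_2,\dots,\mu_n)}=\binom{mk}k\frac{R(k)}{k^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: negative integers.}
Let $r\geq1$ be an integer. The functions $B_q$ are regular at $k=-r$, and the functions $x^{-r}(1+z)^{-q-1}$ are regular at $z=0$. By Lemma~\ref{lem:AB}(iii) and the second line of~\eqref{eq:key},
\[
\Res_{k=-r}R(k)\,dk=C_r\Res_{z=0}\,x^{-r}f(-r,z)\,dz=0 .
\]
The pole of $R$ at $-r$ is at most simple, so there is no pole.

\smallskip\noindent\emph{Step 4: conclusion.}
By Step~3 and Lemma~\ref{lem:AB}(ii), the product $Q_gR$ is a polynomial. By Step~1 and Lemma~\ref{lem:AB}(ii), it has degree at most $D+2$ and is divisible by $k^2$. Take~\eqref{eq:main} as the definition of a function $P_{g,n}$ on $\Z_{>0}^n$. Equation~\eqref{eq:bR} shows that, for any fixed $\mu_2,\dots,\mu_n$, this function is a polynomial in $\mu_1$ of degree at most $D$. It is symmetric, so the same holds for each variable. Lagrange interpolation at the nodes $1,\dots,D+1$, applied to one variable after another, shows that $P_{g,n}$ is a polynomial.
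\end{proof}

\begin{corollary}[{\cite[Theorem~6.1]{BDS}}]\label{cor:BDS}
Equation~\eqref{eq:BDS} holds whenever $2g-2+n>0$.
\end{corollary}

\begin{proof}
We have
\[
\binom{mk}k=\frac{(mk-m)!}{k!\,(mk-k-1)!}\cdot\frac m{m-1}\prod_{j=1}^{m-1}(mk-j).
\]
The last product cancels the factors of $Q_g(k)$ with $j<m$. Since $g+n\geq2$, we have $2g-1\leq4g-5+2n$, so the other factors of $Q_g$ occur, up to constants, in the denominator of~\eqref{eq:BDS}.
\end{proof}

\begin{remark}
The proof also computes the numbers. For $(g,n)=(1,1)$, equation~\eqref{eq:logPhi} gives $R=\frac{k(k^2-1)}{24}(A_1-mB_1)$, and therefore
\[
b^\circ_{1,(k)}=\binom{mk}k\frac{(m-1)(k-1)(mk-k-2)}{24\,(mk-1)} .
\]
For $m=2$ and $k=3$ this equals $1/3$, in agreement with the fact that a $3$-cycle is a product of two $3$-cycles of $\mathfrak S_3$ in exactly one way.
\end{remark}

\end{document}
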